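\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}

\title{A Short Proof of Improved Lower Bounds for Trifferent Codes via Random Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T(n)$ be the largest number of ternary words of length $n$ any three of which show all three symbols in some coordinate. Han, Sun, and Ge proved that $T(n)\ge c\sqrt n(9/5)^{n/4}$ for an absolute constant $c>0$. We give a short, self-contained proof. It uses the perfect-matching codes of Sun and Ge, with the underlying graph given by a random coloring. By symmetry, the expected number of non-separated triples is at most a quadratic factor times the expected number of pairs, and neither number has to be evaluated. The only numerical fact needed is $e<25/9$. The same argument recovers the best known exponential base, $(8^8/9^7)^{1/8}$, without Schrijver's permanent inequality or graphs of large girth.
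\end{abstract}

\section{Introduction}

Write $[q]:=\{1,\ldots,q\}$. Three words $x,y,z\in[q]^n$ are \emph{separated} if $x(i),y(i),z(i)$ are three different symbols for some $i\in[n]$. A subset of $[q]^n$ in which any three distinct words are separated is a \emph{$q$-ary perfect $3$-hash code}, and $H_{q,3}(n)$ denotes the largest size of such a code. These codes have long been studied in connection with hashing \cite{FK84,KM88} and zero-error list decoding \cite{Elias88}.

For $q=3$ the codes are called \emph{trifferent}. The \emph{trifference problem} asks how fast $T(n):=H_{3,3}(n)$ grows.

\subsection{Classical Bounds and Recent Progress}

For several decades the known bounds were, up to constant factors,
\[
    c_0\left(\frac95\right)^{n/4}\le T(n)\le 2\left(\frac32\right)^n,
\]
where $c_0>0$ is absolute. The upper bound \cite{Korner73,Elias88} was improved by polynomial factors by Bhandari and Khetan \cite{BK25,BK26}, and exponentially in the recent preprint \cite{Upper26}. The lower bound is due to K\"orner and Marton \cite{KM88}, who combined a random $9$-ary outer code with a ternary inner code of length four, the Tetra code.

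Later lower bounds come from better outer codes. Han, Sun, and Ge \cite{HSG26} gained a factor $\sqrt n$. They remove the short cycles from a hypergraph of non-separated triples and apply an independent-set theorem of Verstraete and Wilson \cite{VW26}.

Three subsequent papers raised the base $(9/5)^{1/4}=1.15829\ldots$, so each of them also proves the result of \cite{HSG26}. Yuan and Zhu \cite{YZ26} reached $1.15834\ldots$ by an elementary argument. They insert an intermediate parity code of length $14$, compute its failure probability from a signed sum of correlations, and compare the resulting terms. Bhandari and Khetan \cite{BK26} reached $1.162579$ using a random system of overlapping constraints and computer-verified estimates. Sun and Ge \cite{SG26} reached $(8^8/9^7)^{1/8}=1.16984\ldots$ by taking as codewords perfect matchings of a $9$-regular bipartite graph. Their proof rests on Schrijver's lower bound for the number of perfect matchings \cite{Schrijver98} and on the existence of regular bipartite graphs of large girth \cite{MWW04}.

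\subsection{Main Results}

Our purpose is to give a simpler proof of the main theorem of \cite{HSG26}.

\begin{theorem}[Han--Sun--Ge]\label{thm:main}
There is an absolute constant $c>0$ such that, for every $n\ge1$,
\[
    T(n)\ge c\sqrt n\left(\frac95\right)^{n/4}.
\]
\end{theorem}

We start from the reduction of K\"orner and Marton \cite{KM88}. The Tetra code consists of the nine words $(a,b,a+b,a-b)$ with $a,b\in\mathbb F_3$. Any two coordinates determine $a$ and $b$, so distinct words agree in at most one coordinate. Among three distinct words, agreements therefore occur in at most three of the four coordinates, and the words are separated. Substituting these nine words for the symbols of a $9$-ary code, and padding with zeros, gives
\begin{equation}\label{eq:concat}
    T(n)\ge H_{9,3}(\lfloor n/4\rfloor)\qquad(n\ge4).
\end{equation}
Theorem~\ref{thm:main} will follow from \eqref{eq:concat} and the next bound.

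\begin{theorem}\label{thm:outer}
For every $N\ge1$,
\[
    H_{9,3}(N)\ge\frac1{N+2}\left(\frac{8^8}{9^7}\right)^{N/2}.
\]
\end{theorem}

The closest earlier work is that of Sun and Ge \cite{SG26}, who obtain this bound with $e^{-o(N)}$ in place of $1/(N+2)$. The use of perfect matchings is their idea, and so is the description of a non-separated triple by its majority and minority words: Lemma~\ref{lem:structure} below, which we prove again, is part of \cite[Lemma~2.1]{SG26}. Averaging over a random system of constraints appears in \cite{BK26}.

What is new here is the symmetry argument of Lemma~\ref{lem:triples}, together with the cancellation in \eqref{eq:chain}. They replace both of the external theorems used in \cite{SG26}. In contrast with \cite{YZ26}, there is no intermediate code, and there are no correlations to compute.

\subsection{Organization}

Section~\ref{sec:setup} defines a random set of words. Section~\ref{sec:counts} bounds its expected number of non-separated triples from above, and Section~\ref{sec:deletion} gives a lower bound valid for every set. Section~\ref{sec:proof} compares the two bounds, and Section~\ref{sec:conclusion} contains closing remarks.

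\section{Rainbow Words and Proof Strategy}\label{sec:setup}

\subsection{Rainbow Words and Bad Triples}

Fix $N\ge1$. Call the elements of $[N]\times[9]$ \emph{cells}, and identify a word $x\in[9]^N$ with its set of $N$ cells $(i,x(i))$. Color the cells with $N$ colors, uniformly at random among the colorings that use every color exactly nine times. A set of $N$ cells is \emph{rainbow} if it contains every color once. (If each cell is viewed as an edge joining its coordinate to its color, the rainbow words are the perfect matchings of a $9$-regular bipartite multigraph.)

An ordered triple of words is \emph{bad} if it is not separated. We allow repeated words, and a triple with a repeated word is always bad. Define
\[
    S:=\{x\in[9]^N: x\text{ is rainbow}\},\qquad
    X:=|S|,\qquad
    Y:=|\{\text{bad triples in }S^3\}|.
\]

\subsection{Proof Strategy}

Symmetry shows that, on average, $Y$ is at most of order $N^2X^2$. The deletion method shows that $Y$ is always at least of order $X^3/H_{9,3}(N)^2$. Together these force $H_{9,3}(N)$ to be at least of order $\sqrt{\E X}/N$.

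\section{Word and Bad-Triple Estimates}\label{sec:counts}

\subsection{Rainbow Words}

The first count is classical; see Schrijver and Valiant \cite{SV80}.

\begin{lemma}\label{lem:words}
We have $\E X\ge(8^8/9^7)^N$.
\end{lemma}

\begin{proof}
In every coloring, exactly $9^N$ of the $\binom{9N}{N}$ sets of $N$ cells are rainbow. By symmetry, each of the $9^N$ words is therefore rainbow with probability $9^N/\binom{9N}{N}$, so $\E X=9^{2N}/\binom{9N}{N}$. The binomial theorem gives $\binom{9N}{N}8^{8N}\le9^{9N}$, and the claim follows.
\end{proof}

\subsection{Bad Triples}

Let $(x,y,z)$ be bad. In each coordinate $i$, its three symbols are $w(i),w(i),u(i)$ in some order, where possibly $u(i)=w(i)$. This defines the \emph{majority word} $w$ and the \emph{minority word} $u$. The set $K:=\{i:u(i)\ne w(i)\}$ splits into three possibly empty parts $A,B,C$, according to whether $u(i)$ occurs in $x$, $y$ or $z$. Thus $x$ equals $u$ on $A$ and $w$ elsewhere, and likewise for $y,B$ and for $z,C$. In particular, $(w,u,A,B,C)$ determines the triple.

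\begin{lemma}[Sun--Ge]\label{lem:structure}
If $(x,y,z)\in S^3$ is bad, then $w,u\in S$, and on each of $A,B,C$ the words $u$ and $w$ use the same set of colors.
\end{lemma}

\begin{proof}
Each cell of $w$ lies in at least two of $x,y,z$. Any two cells of $w$ therefore lie in a common rainbow word and have different colors, so $w$ is rainbow. Since $x$ and $w$ are rainbow and agree outside $A$, they use the same set of colors on $A$, where $x$ equals $u$. The same holds for $B$ and $C$. As $u$ equals $w$ outside $K$, it too is rainbow.
\end{proof}

\begin{lemma}\label{lem:triples}
We have $\E Y\le\binom{N+2}{2}\E[X^2]$.
\end{lemma}

\begin{proof}
Fix words $w,u$ that differ exactly on a set $K$ of size $k$. Let $Y_{w,u}$ count the bad triples in $S^3$ with majority word $w$ and minority word $u$. By Lemma~\ref{lem:structure}, $Y_{w,u}=0$ unless $w,u\in S$, so condition on this event.

The colors of $u$ on $K$ are now those of $w$ on $K$, rearranged by a permutation $\sigma$ of $K$. This permutation is uniformly distributed. Indeed, permuting the colors of the cells $(i,u(i))$, $i\in K$, in any fixed way preserves the distribution of the coloring, the colors of $w$, and the event $w,u\in S$.

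By Lemma~\ref{lem:structure}, $Y_{w,u}$ is at most the number of ordered partitions $(A,B,C)$ of $K$ whose parts are each preserved by $\sigma$. There are $k!/(a!\,b!\,c!)$ partitions with given sizes $(a,b,c)$, and each is preserved with probability $a!\,b!\,c!/k!$. Hence
\[
    \E[Y_{w,u}\mid w,u\in S]
    \le\sum_{\substack{a,b,c\ge0\\ a+b+c=k}}1
    =\binom{k+2}{2}\le\binom{N+2}{2}.
\]
Multiply by $\mathbb P(w,u\in S)$ and sum over all ordered pairs $(w,u)$. These probabilities add up to $\E[X^2]$, which proves the lemma.
\end{proof}

\section{Random Sampling and Deletion}\label{sec:deletion}

Put $H:=H_{9,3}(N)$, and note that $H\ge2$. The next lemma is the standard deletion argument, and uses no special property of $S$.

\begin{lemma}\label{lem:deletion}
For every coloring, $X^3\le2H^2Y$.
\end{lemma}

\begin{proof}
In any list of $2H$ words, at least $H$ of the $\binom{2H}{3}$ triples of entries are bad. Otherwise, deleting one entry from each bad triple would leave at least $H+1\ge3$ entries with no bad triple. These entries would be distinct, and would form a perfect $3$-hash code of size greater than $H$.

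We may assume that $X>0$. Drawing the $2H$ entries independently and uniformly from $S$ and taking expectations gives
\[
    H\le\binom{2H}{3}\frac{Y}{X^3}\le\frac{2H^3Y}{X^3}.\qedhere
\]
\end{proof}

\section{Proof of the Main Lower Bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Jensen's inequality gives $\E[X^j]\le\E[X^3]^{j/3}$ for $j=1,2$. Combining this with Lemmas~\ref{lem:deletion} and~\ref{lem:triples}, we get
\begin{equation}\label{eq:chain}
    \E X\cdot\E[X^2]\le\E[X^3]\le2H^2\,\E Y\le(N+2)^2H^2\,\E[X^2].
\end{equation}
Cancelling $\E[X^2]>0$ yields $H\ge\sqrt{\E X}/(N+2)$. Now apply Lemma~\ref{lem:words}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda:=(8^8/9^7)^{1/2}$. Since $(1+1/8)^8<e<25/9$, we have
\[
    \lambda^2=\frac{9}{(1+1/8)^8}>\frac{81}{25},
\]
so $\lambda>9/5$. By \eqref{eq:concat} and Theorem~\ref{thm:outer}, $T(n)\ge\lambda^{n/4-1}/(n+2)$ for $n\ge4$. The ratio of $T(n)$ to $\sqrt n(9/5)^{n/4}$ therefore tends to infinity. It is positive for every $n\ge1$, so it is bounded below by a constant $c>0$.
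\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

We have derived the bound of Han, Sun, and Ge from the fact that a random permutation preserves, on average, exactly one ordered partition with given part sizes. The alphabet size $9$ matters only for the Tetra code and the final comparison with $9/5$. With $q$ cells per coordinate and per color, the same proof gives
\[
    H_{q,3}(N)\ge\frac1{N+2}\left(\frac{(q-1)^{q-1}}{q^{q-2}}\right)^{N/2}
    \qquad(q\ge3,\ N\ge1),
\]
a finite-length form of \cite[Theorem~1.2]{SG26}.

The argument does not improve the exponential base of \cite{SG26}, and it does not produce explicit codes. It would be interesting to know whether a larger random family of words can satisfy an estimate like Lemma~\ref{lem:triples}, since by \eqref{eq:chain} any exponential gain in $\E X$ would raise the base.

\begin{thebibliography}{99}

\bibitem{BK25}
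S.~Bhandari and A.~Khetan, ``Improved upper bound for the size of a trifferent code,'' \emph{Combinatorica}, vol.~45, Art.~no.~2, 2025.

\bibitem{BK26}
S.~Bhandari and A.~Khetan, ``Constructions and upper bounds for trifferent codes,'' arXiv:2611.33212, 2026.

\bibitem{Elias88}
P.~Elias, ``Zero error capacity under list decoding,'' \emph{IEEE Transactions on Information Theory}, vol.~34, no.~5, pp.~1070--1074, 1988.

\bibitem{FK84}
M.~L.~Fredman and J.~Koml\'os, ``On the size of separating systems and families of perfect hash functions,'' \emph{SIAM Journal on Algebraic and Discrete Methods}, vol.~5, no.~1, pp.~61--68, 1984.

\bibitem{HSG26}
X.~Han, Y.~Sun, and G.~Ge, ``Polynomially improved lower bounds for trifferent codes via locally sparse $3$-uniform hypergraphs,'' arXiv:2607.26376, 2026.

\bibitem{Korner73}
J.~K\"orner, ``Coding of an information source having ambiguous alphabet and the entropy of graphs,'' in \emph{6th Prague Conference on Information Theory}, 1973, pp.~411--425.

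\bibitem{KM88}
J.~K\"orner and K.~Marton, ``New bounds for perfect hashing via information theory,'' \emph{European Journal of Combinatorics}, vol.~9, no.~6, pp.~523--530, 1988.

\bibitem{MWW04}
B.~D.~McKay, N.~C.~Wormald, and B.~Wysocka, ``Short cycles in random regular graphs,'' \emph{Electronic Journal of Combinatorics}, vol.~11, Art.~no.~R66, 2004.

\bibitem{Schrijver98}
A.~Schrijver, ``Counting $1$-factors in regular bipartite graphs,'' \emph{Journal of Combinatorial Theory, Series B}, vol.~72, pp.~122--135, 1998.

\bibitem{SV80}
A.~Schrijver and W.~G.~Valiant, ``On lower bounds for permanents,'' \emph{Indagationes Mathematicae}, vol.~42, pp.~425--427, 1980.

\bibitem{SG26}
Y.~Sun and G.~Ge, ``Perfect matchings and trifferent codes,'' arXiv:2612.20852, 2026.

\bibitem{Upper26}
``Trifferent codes have exponential growth strictly below $3/2$,'' arXiv:2612.20309, 2026.

\bibitem{VW26}
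J.~Verstraete and C.~Wilson, ``Independent sets in hypergraphs,'' \emph{Random Structures \& Algorithms}, vol.~68, no.~1, Art.~no.~e70047, 2026.

\bibitem{YZ26}
C.~Yuan and R.~Zhu, ``Improving the trifference lower bound via non-perfect hashing,'' arXiv:2611.11262, 2026.

\end{thebibliography}

\end{document}
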